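\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cell-probe Lower Bounds for Dynamic Interval Union via Inner Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu [STOC'16] showed that maintaining the length of a union of intervals in $[0,n]$ is hard even when queries are rare: there is a distribution over sequences of $O(n^{1-\epsilon})$ updates and $O(n^{\epsilon})$ queries on which every bounded-error cell-probe data structure makes $\Omega(\epsilon^2n^{1-\epsilon}\log n)$ probes in expectation. We give a short, self-contained proof of this theorem, valid for any constant success probability.

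The proof has two ingredients. The first is a hard distribution whose answers add up to the inner product of two uniformly random vectors. The second is a one-line identity for set disjointness, which writes the output of a fast data structure exactly as a small combination of rectangles. One application of the Cauchy--Schwarz inequality shows that such a combination cannot compute the inner product. No prover, communication protocol, rank argument or tail bound is needed.
\end{abstract}

\section{Introduction}

Klee's measure problem~\cite{Klee77} in the plane asks for the area covered by a given set of axis-parallel rectangles. Bentley's algorithm~\cite{Bent77} sweeps a line across the plane and keeps track of how much of the line is covered. With integer coordinates, this bookkeeping is the \emph{dynamic interval union} problem. A multiset $\mathcal{I}$ of intervals, initially empty, is subject to three operations:
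\begin{itemize}
\item \texttt{insert(a, b)}: put $[a,b]$ into $\mathcal{I}$, where $0\le a\le b\le n$ are integers;
\item \texttt{delete(a, b)}: take one copy of $[a,b]$ out of $\mathcal{I}$;
\item \texttt{query()}: report the measure of the set of points covered by $\mathcal{I}$.
\end{itemize}
We refer to insertions and deletions as \emph{updates}. A segment tree handles an update in $O(\log n)$ time and a query in constant time. A sweep may need far fewer queries than updates, so one might hope to gain by making updates faster and queries much slower. Yu~\cite{Yu16} ruled this out. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}\label{thmdiu}
Fix a constant $\delta\in(0,1]$, let $n$ be large enough in terms of $\delta$, and let $0<\epsilon\le 1$. There is a distribution over sequences of $O(n^{1-\epsilon})$ updates and $O(n^{\epsilon})$ queries on $[0,n]$ with the following property. If a cell-probe data structure with word size $\Theta(\log n)$ gets all the answers right with probability at least $\delta$, then its expected number of probes is $\Omega(\epsilon^2n^{1-\epsilon}\log n)$.
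\end{theorem}

Theorem~1 of~\cite{Yu16} is the case $\delta=0.95$.\footnote{For $\epsilon>1$ there is no room for even one update, so $\epsilon\le1$ is implicit there. For $\delta=0.95$ our proof also covers small $n$.} The hidden constants do not depend on $\epsilon$, which may vary with $n$. Probabilities and expectations are over both the sequence and the coins of the data structure. We obtain Theorem~\ref{thmdiu} by choosing parameters in the following explicit bound.\footnote{Logarithms are in base two, and $[m]=\{1,\ldots,m\}$.}

\begin{theorem}\label{thmmain}
Let $K\ge1$ be an integer, $B\ge2$ a power of two, and $p$ a prime. There is a distribution over sequences of $3KB$ updates and $Bp$ queries on $[0,KBp]$ with the following property. If a cell-probe data structure with word size $w$ gets all the answers right with probability at least $\delta$, then its expected number of probes is at least
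\[
\left(\delta-3p^{-1/4}\right)\cdot\frac{KB\log B\log p}{32\,(w+\log B)}.
\]
\end{theorem}

\subsection{Cell-probe Model}

In Yao's cell-probe model~\cite{Yao81}, the memory consists of $w$-bit cells with $w$-bit addresses, and its initial state is independent of the input. A \emph{probe} reads one cell and may overwrite it. Only probes are charged, and only the memory is carried from one operation to the next. What an operation probes, writes and returns may depend arbitrarily on its parameters, its position in the sequence, the contents it has read so far, and a string of random coins shared by all operations. Once the coins are fixed, each operation is a finite decision tree. In particular, it can be run on any memory state, including one that the data structure would never reach.

\subsection{Previous Cell-probe Lower Bounds}\label{secprev}

Fredman and Saks~\cite{FS89} proved an $\Omega(\log n/\log\log n)$ bound for partial sums by the chronogram method. P\v{a}tra\c{s}cu and Demaine~\cite{PD06} reached $\Omega(\log n)$. They placed a binary tree over time, ordered the updates by bit reversal, and counted at each node the cells probed in both of its subtrees. We use this framework unchanged.

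P\v{a}tra\c{s}cu and Thorup~\cite{PT11} proved that, for zero-error dynamic connectivity, update time $o(\log n)$ forces query time $n^{1-o(1)}$. They view a node of the tree as a game between Alice, who runs the earlier time interval, and Bob, who runs the later one. A nondeterministic certificate lists the cells probed by both players, and gives a two-coloring that separates the other cells probed by Alice from those probed by Bob.

This simulation does not readily tolerate errors. An input may have many certificates, and nondeterminism combined with error makes even inner product cheap~\cite{AW08}. Yu~\cite{Yu16} overcame this with a new communication model, in which the prover has a unique valid message. The players check it with the sparse set disjointness protocol of H\aa{}stad and Wigderson~\cite{HW07}. Further models for handling errors were developed, for other problems, by Weinstein and Yu~\cite{WY16} and by Alman, Wang and Yu~\cite{AWY18}. Recently, Ko used the discrepancy of inner product within the chronogram method~\cite{Ko26a}, and controlled errors in that setting by making all cheap executions equally likely to be accepted~\cite{Ko26b}. We know of no earlier proof of Yu's theorem other than his own.

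\subsection{Technical Contributions}

We replace the two most laborious parts of Yu's proof.

The first is the communication lower bound. Yu passes through a batch partial sum problem, and from there to a game in which Bob holds many sparse vectors. That game has large monochromatic rectangles. He therefore discards atypical inputs by a concentration bound, and then bounds the nearly monochromatic rectangles by a case analysis on the dimension of a span. We keep his encoding of prefix sums by permanent intervals and temporary covering intervals. However, we let each temporary interval live for a \emph{random number of queries}, and we \emph{add up the answers}. The lifetimes become coefficients, and the game becomes the inner product of two uniform vectors over $\F_p$. Its hardness is the classical lemma of Lindsey (see~\cite{BFS86,CG88}), whose short proof we include. The lifetimes play a role similar to that of the colors in the hard instances of~\cite{PT11}.

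The second is the simulation. We start from the certificate of~\cite{PT11}, but rather than select one separating coloring, we average over all of them. If the $\chi_c\in\{-1,1\}$ are independent uniform signs, then for any finite sets $P$ and $Q$,
\begin{equation}\label{eqdisj}
\one[P\cap Q=\emptyset]=\E_{\chi}\Big[\prod_{c\in P}(1+\chi_c)\prod_{c\in Q}(1-\chi_c)\Big].
\end{equation}
Indeed, a common element contributes the factor $(1+\chi_c)(1-\chi_c)=0$, and otherwise the factors are independent with mean $1$. With this identity, every input on which the data structure is fast is counted with total weight exactly one, so errors need no special treatment. It takes the place of the communication model, the prover and the disjointness protocol.

Random separating sets are a standard device, and they also underlie~\cite{HW07}. Counting each input with total weight one is the idea of the partition bound of Jain and Klauck~\cite{JK10}, and it serves the same end as the unique certificates of~\cite{Yu16,WY16} and the equalized acceptance of~\cite{Ko26b}. Our contribution is the hard distribution and this use of~\eqref{eqdisj}.

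\subsection{Overview}

Section~\ref{secpre} contains the one definition we need. Section~\ref{secmain} gives the hard distribution, the simulation and the proofs of both theorems, except for the bound on inner product, which is proved in Section~\ref{seccomm}. Section~\ref{secfinal} has closing remarks. The only outside result we use is Bertrand's postulate.

\section{Preliminaries on Communication Complexity}\label{secpre}

A protocol with $C$ bits of communication splits the input pairs $(X,Y)$ into at most $2^C$ rectangles, and the indicator of a rectangle is a function of $X$ times a function of $Y$. We work directly with combinations of such products.

\begin{definition}
A complex-valued function $F(X,Y)$ has \emph{weight at most $W$} if it is a finite sum
\[
F(X,Y)=\sum_i\gamma_i\,\alpha_i(X)\,\beta_i(Y),
\]
where $|\alpha_i(X)|\le1$ and $|\beta_i(Y)|\le1$ everywhere, and $\sum_i|\gamma_i|\le W$.
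\end{definition}

The least such $W$ is a complex version of the nuclear norm studied in communication complexity by Linial and Shraibman~\cite{LS07}. We write $\omega=e^{2\pi\sqrt{-1}/p}$, and identify $[p]$ with $\F_p$ by reduction modulo $p$.

\section{Lower Bound for Dynamic Interval Union}\label{secmain}

We first derive Theorem~\ref{thmdiu} from Theorem~\ref{thmmain}.

\begin{proof}[Proof of Theorem~\ref{thmdiu}]
Suppose $\epsilon<3/5$. Let $c_0=(6/\delta)^4$. Choose a power of two $B$ and a prime $p$, both between $c_0n^{\epsilon/2}$ and $2c_0n^{\epsilon/2}$, and let $K=\lfloor n^{1-\epsilon}/(2c_0B)\rfloor$. The number being rounded is at least $n^{1/10}/(4c_0^2)$, so for large $n$ we have $K\ge1$ and $KB=\Theta(n^{1-\epsilon})$. Also $KBp\le n$, $Bp=O(n^\epsilon)$ and $3p^{-1/4}\le\delta/2$. Since $\log B\log p\ge(\epsilon\log n)^2/4$ and $w+\log B=O(\log n)$, Theorem~\ref{thmmain} gives $\Omega(\epsilon^2n^{1-\epsilon}\log n)$ probes.

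For $\epsilon\ge3/5$ the number of queries alone is enough. Insert $[0,x]$ for a uniform $x\in[n]$, and ask $\lceil n^\epsilon\rceil$ queries. A query has no parameters, so the coins decide whether it makes any probe. If it makes none, it is right with probability at most $1/n$. Hence the expected number of probes is at least $(\delta-1/n)n^{\epsilon}$, and $n^\epsilon\ge n^{1/5}\cdot n^{1-\epsilon}$. (For $\delta=0.95$, this second distribution also gives the required $\Omega(1)$ bound for every $\epsilon$ when $n\ge2$ is bounded.)
\end{proof}

As in~\cite{Yu16}, a sharp trade-off follows. If the expected amortized update time is $o(\log n)$, then for each constant $\epsilon<1/2$ the queries must account for most of the probes in Theorem~\ref{thmdiu}, and so they cost $\Omega(n^{1-2\epsilon})$ each.

\begin{corollary}\label{cortrade}
Suppose a data structure for dynamic interval union with word size $\Theta(\log n)$ is correct throughout any sequence of $O(n)$ operations with constant probability. If its expected amortized update time is $o(\log n)$, then its expected amortized query time is at least $n^{1-o(1)}$.
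\end{corollary}

We now turn to Theorem~\ref{thmmain}.

\paragraph*{Hard distribution:}
Let $B=2^b$. Cut $[0,KBp]$ into $K$ \emph{blocks} of length $Bp$, and cut each block into $B$ \emph{segments} of length $p$, numbered $0,\ldots,B-1$ from the left. The sequence consists of rounds $t=0,\ldots,B-1$. We view $t$ as a $b$-bit string, most significant bit first, and write $\rev(t)$ for its reversal. For every round $t$ and block $k$, draw $x_{t,k},y_{t,k}\in[p]$ uniformly and independently. Round $t$ has three steps, each of which visits the blocks from left to right.
\begin{enumerate}
\item In each block $k$, insert the interval of length $x_{t,k}$ that starts at the left end of segment $\rev(t)$. These intervals are \emph{permanent}: they are never deleted.
\item In each block, insert a \emph{mask}, the interval formed by segments $0,\ldots,\rev(t)$.
\item For $i=1,\ldots,p$: ask a query, and then delete the mask of every block $k$ with $y_{t,k}=i$.
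\end{enumerate}
A round has $3K$ updates and $p$ queries, and it leaves no mask behind.

No segment receives two permanent intervals. So in round $t$, the permanent intervals under the mask of block $k$ cover a length of
\[
S_{t,k}=\sum_{t'\le t,\ \rev(t')\le\rev(t)}x_{t',k}.
\]
This mask therefore adds $(\rev(t)+1)p-S_{t,k}$ to the union, and it is present during exactly $y_{t,k}$ queries. The permanent intervals contribute the same amount to each of the $p$ answers. Hence
\begin{equation}\label{eqround}
\text{sum of the correct answers in round $t$}\ \equiv\ -\sum_{k\in[K]}S_{t,k}\,y_{t,k}\pmod p.
\end{equation}

\paragraph*{Communication game:}
For a binary string $s$, let $I_s$ be the time interval formed by the rounds with prefix $s$, and let $P_s$ be the set of cells probed during $I_s$. Take any $s$ with $|s|<b$. Give $I_A=I_{s0}$ to Alice and $I_B=I_{s1}$ to Bob, and write $P_A=P_{s0}$ and $P_B=P_{s1}$. Each player has $L=B/2^{|s|+1}$ rounds. Let $N=KL$.

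Fix the coins of the data structure, all $x_{t,k}$ with $t\notin I_A$, and all $y_{t,k}$ with $t\notin I_B$, in an arbitrary way. The inputs of Alice and Bob are the following vectors in $\F_p^N$:
\[
X=(-S_{t,k})_{t\in I_B,\,k\in[K]},\qquad Y=(y_{t,k})_{t\in I_B,\,k\in[K]}.
\]

\begin{lemma}\label{lemgame}
The vectors $X$ and $Y$ are independent and uniform. The operations in $I_A$ are determined by $X$, and those in $I_B$ by $Y$. The correct answers in $I_B$ sum to $\ip{X}{Y}$ modulo $p$.
\end{lemma}

\begin{proof}
The rounds of $I_A$ and $I_B$ are the strings $s0r$ and $s1r$, whose reversals are $\rev(r)\,0\,\rev(s)$ and $\rev(r)\,1\,\rev(s)$. Sorted by their reversals, these rounds therefore alternate as $u_1,v_1,\ldots,u_L,v_L$, with $u_i\in I_A$ and $v_i\in I_B$. All of $I_A$ comes before $I_B$ in time, so
\[
S_{v_i,k}=x_{u_1,k}+\cdots+x_{u_i,k}+(\text{a fixed number}).
\]
This triangular system is a bijection between the $N$ unfixed values $x_{t,k}$ and the vector $X$, which gives the first two statements. The third is~\eqref{eqround}, summed over $t\in I_B$.
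\end{proof}

Let $g(X,Y)\in\F_p$ be the sum of the answers that the data structure actually returns in $I_B$, right or wrong. Given a number $C\ge0$, call $(X,Y)$ \emph{cheap} if
\[
|P_A|\le C,\qquad |P_B|\le C,\qquad w\,|P_A\cap P_B|\le C.
\]
We show that the output has small weight on cheap pairs (Lemma~\ref{lemupper}), and that an output of small weight is rarely the inner product (Lemma~\ref{lemlower}).

\begin{lemma}\label{lemupper}
For every $\lambda\in\F_p$, the function $\one[(X,Y)\text{ is cheap}]\cdot\omega^{\lambda g(X,Y)}$ has weight at most $2^{4C+1}$.
\end{lemma}

\begin{proof}
Let $M$ be the memory at the start of $I_A$, which is fixed, and let $M_X$ be the memory at the end of $I_A$. The two agree outside $P_A$. Both $M_X$ and $P_A$ depend only on $X$.

A \emph{patch} $\tau$ is a set $D$ of at most $C/w$ cells, together with a content for each of them. It is described by a string of at most $2C$ bits, so there are fewer than $2^{2C+1}$ patches. Given $\tau$, Bob writes it into $M$ and runs $I_B$ on the result. Let $Q$ be the set of cells probed in this run, and let $h\in\F_p$ be the sum of its answers. Both depend only on $\tau$ and $Y$. Say that $\tau$ \emph{fits} $(X,Y)$ if
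\begin{enumerate}[(a)]
\item $|P_A|\le C$, $D\subseteq P_A$, and $\tau$ agrees with $M_X$ on $D$;
\item $|Q|\le C$ and $D\subseteq Q$;
\item $P_A\setminus D$ and $Q\setminus D$ are disjoint.
\end{enumerate}

We claim that exactly one patch fits a cheap pair, that it has $h=g(X,Y)$, and that no patch fits any other pair. Suppose $\tau$ fits. By (c), each cell of $Q$ lies in $D$ or outside $P_A$, so by (a) the patched memory agrees with $M_X$ on $Q$. Bob's run is then the real run, probe for probe, which gives $Q=P_B$ and $h=g(X,Y)$. Now (a)--(c) say that $D=P_A\cap P_B$, that $\tau$ is the restriction of $M_X$ to this set, and that the pair is cheap. Conversely, if the pair is cheap, this restriction is a patch, and the patched memory agrees with $M_X$ on $P_B$. The two runs again coincide, and (a)--(c) hold. This proves the claim.

By the claim, our function equals $\sum_\tau\one[\tau\text{ fits}]\,\omega^{\lambda h}$. Applying~\eqref{eqdisj} to condition (c), with one sign for each memory cell, turns this into
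\[
\sum_\tau\E_\chi\Bigg[\bigg(\one[\text{(a)}]\prod_{c\in P_A\setminus D}(1+\chi_c)\bigg)\cdot\bigg(\one[\text{(b)}]\,\omega^{\lambda h}\prod_{c\in Q\setminus D}(1-\chi_c)\bigg)\Bigg].
\]
For fixed $\tau$ and $\chi$, the first factor depends only on $X$ and the second only on $Y$. Each has absolute value at most $2^C$. So the weight is at most $2^{2C+1}\cdot2^C\cdot2^C$.
\end{proof}

\begin{lemma}\label{lemlower}
Let $\mathcal{E}\subseteq\F_p^N\times\F_p^N$ and $g:\F_p^N\times\F_p^N\to\F_p$. Suppose that $\one_{\mathcal{E}}\cdot\omega^{\lambda g}$ has weight at most $W$ for every $\lambda\in\F_p$. Then for independent uniform $X$ and $Y$,
\[
\Pr\big[(X,Y)\in\mathcal{E}\text{ and }g(X,Y)=\ip{X}{Y}\big]\le\frac1p+Wp^{-N/2}.
\]
\end{lemma}

Lemma~\ref{lemlower} is proved in Section~\ref{seccomm}. It remains to sum over the games.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Consider the game for $s$, and take $C=(N\log p)/16$. By Lemma~\ref{lemgame}, if all answers are right then $g(X,Y)=\ip{X}{Y}$. So by Lemmas~\ref{lemupper} and~\ref{lemlower}, the probability that all answers are right and the pair is cheap is at most
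\[
\frac1p+2^{4C+1}p^{-N/2}=\frac1p+2p^{-N/4}\le3p^{-1/4}.
\]
This holds however we fixed the coins and the other variables, so it also holds when they are random. Hence the pair fails to be cheap with probability at least $\delta-3p^{-1/4}$, and
\begin{equation}\label{eqnode}
\E\big[\,|P_{s0}|+|P_{s1}|+w\,|P_{s0}\cap P_{s1}|\,\big]\ \ge\ \left(\delta-3p^{-1/4}\right)\cdot\frac{KL\log p}{16}.
\end{equation}

Sum~\eqref{eqnode} over all $s$ with $|s|<b$. On the right, the values of $L$ add up to $B/2$ for each length of $s$, and so to $bB/2$ in total. On the left, let $T$ be the total number of probes. A round lies in $b$ of the intervals $I_{s0},I_{s1}$, so $\sum_s(|P_{s0}|+|P_{s1}|)\le bT$. Charge each cell of $P_{s0}\cap P_{s1}$ to its first probe in $I_{s1}$. The previous probe to that cell lies in $I_{s0}$, so $s$ is the longest common prefix of the rounds of these two probes. Thus no probe is charged twice, and $\sum_s|P_{s0}\cap P_{s1}|\le T$. Altogether,
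\[
(b+w)\,\E[T]\ \ge\ \left(\delta-3p^{-1/4}\right)\cdot\frac{KB\,b\log p}{32}.\qedhere
\]
\end{proof}

\section{Communication Lower Bound}\label{seccomm}

\begin{proof}[Proof of Lemma~\ref{lemlower}]
For $z\in\F_p$ we have $\one[z=0]=\frac1p\sum_{\lambda\in\F_p}\omega^{\lambda z}$. So the probability in question is
\[
\frac1p\sum_{\lambda\in\F_p}\E_{X,Y}\Big[\one_{\mathcal{E}}(X,Y)\,\omega^{\lambda g(X,Y)}\cdot\omega^{-\lambda\ip{X}{Y}}\Big].
\]
The term $\lambda=0$ contributes at most $1/p$. Let $\lambda\ne0$, and let $\alpha,\beta$ be bounded by $1$ in absolute value. By Cauchy--Schwarz, with $Y'$ an independent copy of $Y$,
\begin{align*}
\Big|\E_{X,Y}\alpha(X)\beta(Y)\,\omega^{-\lambda\ip{X}{Y}}\Big|^2
&\le\E_X\Big|\E_Y\beta(Y)\,\omega^{-\lambda\ip{X}{Y}}\Big|^2\\
&=\E_{Y,Y'}\Big[\beta(Y)\overline{\beta(Y')}\,\E_X\omega^{\lambda\ip{X}{Y'-Y}}\Big]\ \le\ \Pr[Y=Y']=p^{-N},
\end{align*}
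since the inner expectation vanishes unless $Y=Y'$. Expanding $\one_{\mathcal{E}}\cdot\omega^{\lambda g}$ into products, we see that each expectation with $\lambda\ne0$ has absolute value at most $Wp^{-N/2}$.
\end{proof}

\section{Final Remarks}\label{secfinal}

Yu's lower bounds for dynamic graph problems are reductions from the trade-off in Corollary~\ref{cortrade}, and we have nothing to add to them. His bound for batch partial sum was a step toward Theorem~\ref{thmdiu}; our proof bypasses that problem and does not reprove the bound. He also states, without proof, a variant in which only a constant fraction of the answers must be right. We do not address that variant, since we add up all the answers in $I_B$.

The proof of Lemma~\ref{lemupper} uses nothing about intervals. It applies to any dynamic problem in which two adjacent time intervals are controlled by separate inputs. Whenever the answers in the later interval determine a function of small discrepancy, it gives a bound on $|P_A|+|P_B|+w|P_A\cap P_B|$ that tolerates errors.

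\end{document}
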